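\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{problem}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\scr}{\operatorname{sc}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lev}{\operatorname{lev}}
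\newcommand{\inc}{\mathsf i}
\newcommand{\res}{\mathsf r}
\newcommand{\dom}{\preccurlyeq}

\begin{document}

\begin{abstract}
A reactive system is robust if ``small'' violations of its assumption cause only ``small'' violations of its guarantee. We measure the violation of a formula of Linear Temporal Logic (LTL) by the least number of letters that must be changed to satisfy it, and we ask for a controller under which the violation of the guarantee is bounded by some function of the violation of the assumption. We prove that this problem is decidable and \textsc{2ExpTime}-complete, like ordinary LTL synthesis, and that whenever some function works, a linear one does. Finite-state controllers do not suffice, but controllers with finitely many counters do. These results follow from a general theorem on games in which one strategy must bound one cost by a function of another, for all values of the costs at once. For nondeterministic B\"uchi automata with nonnegative weights, for cost automata with resets and safety acceptance, and for all regular cost functions on finite words, such games are decidable. For costs given by these automata, a polynomial function always suffices.
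\end{abstract}

\title{Robust Synthesis with Finite Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The contract between a reactive system and its environment usually has the form
\begin{equation}\label{eq:contract}
\varphi\Rightarrow\psi,
\end{equation}
with an assumption $\varphi$ and a guarantee $\psi$ written in Linear Temporal Logic (LTL). One fault of the environment makes this contract void. Tabuada and Neider~\cite{TN} asked for a reading of~\eqref{eq:contract} under which a small violation of $\varphi$ permits only a small violation of $\psi$. They also required that the size of a violation be derived from the formulas, without costs or ranks supplied by a designer. Their answer, robust LTL (rLTL), has five truth values. For the formula $\Box p$ it separates finitely many failures of $p$ from infinitely many, but it treats one failure and a million failures alike.

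Control theory would ask for more, namely a finite gain from disturbance to error. This requirement can also be stated using nothing but the formulas. Let $\dist(\sigma,\varphi)$ be the least number of letters of the infinite word $\sigma$ that must be changed to obtain a model of $\varphi$. We ask for a controller and a function $\alpha$ with $\alpha(0)=0$ such that every execution $\sigma$ satisfies
\begin{equation}\label{eq:gain}
\dist(\sigma,\psi)\le\alpha\bigl(\dist(\sigma,\varphi)\bigr).
\end{equation}
This implies~\eqref{eq:contract}, applies to all LTL formulas, and is unchanged when a formula is replaced by an equivalent one.

The difficulty is algorithmic. A distance is a minimum over repairs of the whole execution, so the controller cannot tell which of the past letters were faults. It does not know how many faults will occur, so it must meet infinitely many $\omega$-regular requirements at once, one for each value of $\dist(\sigma,\varphi)$. The function $\alpha$ is unknown, and the controller may need infinite memory. We show that, despite this, the problem has the same complexity as ordinary LTL synthesis.

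\subsection*{Contributions}

The first contribution is the solution of the synthesis problem for~\eqref{eq:gain} (Theorem~\ref{thm:ltl}):
\begin{itemize}
\item deciding whether a controller and a function $\alpha$ exist is \textsc{2ExpTime}-complete; and
\item if they exist, then one can construct a constant $\gamma$ and a controller with finitely many counters such that $\dist(\sigma,\psi)\le\gamma\cdot\dist(\sigma,\varphi)$ on all executions.
\end{itemize}

The second contribution is the general theorem behind this result (Theorem~\ref{thm:main}). It allows any positive Boolean combination of inequalities $g(\sigma)\le\alpha(f(\sigma))$, where $f$ and $g$ are computed by nondeterministic cost automata of the kinds defined in Section~\ref{sec:automata}. The existence of a controller and of $\alpha$ is decidable in exponential time, and $\alpha$ can always be chosen to be a polynomial. In Section~\ref{sec:consequences} we apply the theorem to all regular cost functions on finite words, to online algorithms, and to response times.

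The proof replaces numerical costs by their relative order, which gives a finite game (Section~\ref{sec:game}). The main step is to show that a win of the environment in this game defeats every controller and every $\alpha$, however fast $\alpha$ grows. For this the environment has to assign numbers to the abstract costs online, leaving enough room between them for everything that may happen later. We obtain these numbers as a least fixed point and prove them finite by a Ramsey argument (Section~\ref{sec:sparse}).

\subsection*{Related efforts}

Bloem et al.~\cite{BGHJ} synthesize systems with a bounded ratio of system errors to environment errors, and Tabuada et al.~\cite{TBCSM} synthesize input-output stable systems. In both cases the designer supplies the costs, which are computed deterministically as the execution unfolds. Robustness for liveness specifications has been measured by counting violated conjuncts~\cite{BCGHJ}; see~\cite{BEJK} for a survey. Later work on rLTL gives faster verification~\cite{APNT} and adaptive strategies~\cite{NNZ}, still with five truth values. Fisman and Sudit~\cite{FS} refine these values into a semantic preference relation on lasso words. Distances defined by weighted automata or transducers are used to measure the robustness of a given system in~\cite{HO,FMRST}. The use of distances is therefore not new. To our knowledge, the decidability of synthesis for~\eqref{eq:gain} is.

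The closest body of work is the theory of regular cost functions~\cite{Col}, where the relation $g\le\alpha\circ f$ for some $\alpha$ is called \emph{domination}. Domination is decidable when there is nothing to control, and Colcombet and Daviaud~\cite{CD} showed that for distance automata on finite words $\alpha$ can then be taken to be affine. Games for cost functions were developed by Colcombet and L\"oding~\cite{CL}; see also~\cite{CG}, and the work of Fijalkow et al.~\cite{FMMV} on assume-guarantee synthesis for Prompt-LTL. In the usual cost games the strategy is chosen after the bound: for every $n$ there are $n'$ and a strategy under which $f\le n$ implies $g\le n'$. A robust controller is not told $n$, so we need one strategy for all $n$. This is a different problem (Section~\ref{sec:uniform}). Jacobs, Tentrup, and Zimmermann~\cite{JTZ} give a semi-decision procedure for finite-state assume-guarantee synthesis from Prompt-LTL in asynchronous architectures.

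We borrow three ideas. The replacement of boundedness by an $\omega$-regular condition, justified by finite-state strategies, is used in~\cite{KPV,CL,Boj}. The scores of Section~\ref{sec:scores} are a variant of those of Boja\'nczyk~\cite{Boj} that does not depend on a bound. The analysis of order constraints over $\N$ through monotone chains appears in~\cite{DD} and, for games, in the work of Exibard, Filiot, and Khalimov~\cite{EFK}. What we add is a winning condition that treats unboundedly many bounds together, and the proof that it is exact.

\section{Notation and Review of Reactive Synthesis}\label{sec:notation}

Let $\N=\{0,1,\dots\}$ and $\min\emptyset=\infty$. The alphabet is a product $\Sigma=\Sigma_I\times\Sigma_O$ of finite nonempty sets of inputs and outputs. For LTL, these are the valuations of the input and output propositions. We write $\sigma(t)$ for the letter of $\sigma\in\Sigma^\omega$ at time $t\in\N$.

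A \emph{controller} is an arbitrary map $\kappa\colon\Sigma_I^+\to\Sigma_O$. Its \emph{outcomes} are the words $(a_0,b_0)(a_1,b_1)\dots$ with $b_t=\kappa(a_0\dots a_t)$ for all $t$. A \emph{gain} is a nondecreasing function $\alpha\colon\N\to\N$, extended by $\alpha(\infty)=\infty$.

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:ltl} Every LTL formula $\varphi$ can be translated into a nondeterministic B\"uchi automaton $\cN_\varphi$ with $2^{O(|\varphi|)}$ states, where $|\varphi|$ counts subformulas~\cite{VW}. If $\varphi$ is built from literals by $\land$, $\lor$, next, release, and weak until, then all states can be taken to be accepting.
\item\label{f:games} Consider a game on a graph with $n$ vertices in which the winner of a play is a given function of which of $e$ B\"uchi automata accept the play, each automaton having at most $e$ states. Then one player has a finite-state winning strategy, and it can be computed in time $(2n)^{\mathrm{poly}(e)}$. This follows by determinizing the automata and solving a Muller game with $\mathrm{poly}(e)$ colors~\cite{GTW}.
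\item\label{f:hard} Deciding whether some controller has only outcomes satisfying a given LTL formula is \textsc{2ExpTime}-complete~\cite{PR,Ros}.
\end{enumerate}
We also need Ramsey's theorem in the strengthened form of Paris and Harrington~\cite{PH}.

\begin{lemma}\label{lem:ramsey}
For every finite set of colors and every $F\colon\N\to\N$ there is $D\in\N$ with the following property. For each coloring of the $4$-element subsets of $\{0,\dots,D\}$ there are $j_1<\dots<j_R$ with $R\ge\max\{4,F(j_2)\}$ whose $4$-element subsets all have the same color.
\end{lemma}

\begin{proof}
Otherwise K\"onig's lemma gives a coloring of the $4$-element subsets of $\N$ without such a sequence. But by Ramsey's theorem this coloring has an infinite homogeneous set, and a long enough initial segment of that set is such a sequence.
\end{proof}

\section{Robustness as Finite Gain}\label{sec:robustness}

\subsection{The distance to a formula}

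For an LTL formula $\varphi$ and a word $\sigma\in\Sigma^\omega$, let
\[
\dist(\sigma,\varphi)=\min\bigl\{\,|\{t:\sigma(t)\ne\sigma'(t)\}|\;:\;\sigma'\models\varphi\,\bigr\}\in\N\cup\{\infty\}.
\]

\begin{definition}[Robust controller]
A controller is \emph{robust} for $(\varphi,\psi)$ if there is a gain $\alpha$ with $\alpha(0)=0$ such that all its outcomes satisfy~\eqref{eq:gain}.
\end{definition}

\begin{problem}[Robust LTL synthesis]\label{prob:ltl}
Given LTL formulas $\varphi$ and $\psi$, decide whether a robust controller exists, and construct one if so.
\end{problem}

For $\varphi=\Box p$ and $\psi=\Box q$, robustness bounds the number of failures of $q$ in terms of the number of failures of $p$. This is a quantitative version of the two highest levels of the rLTL implication, which say that no failures lead to no failures and that finitely many lead to finitely many.

\subsection{Examples}

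\subsubsection{Qualitative robustness does not give a gain}
Let $p,a,b$ be input propositions, let $o$ be an output proposition, and put
\[
\varphi=(p\land\Box\neg b)\lor(\neg p\land\Box\neg a),\qquad
\psi=\Box(o\land\neg b)\lor\Box(\neg o\land\neg a).
\]
Consider the controller that initially sets $o$ to $p$ and flips $o$ whenever the input contradicts the corresponding disjunct of $\psi$. It ensures $\varphi\Rightarrow\psi$. If $\dist(\sigma,\varphi)$ is finite, then it flips finitely often, so $\dist(\sigma,\psi)$ is finite too.

Yet no controller is robust. The input $\{p\}\emptyset^n\{a\}^\omega$ satisfies $\varphi$, so a robust controller outputs $o$ during the first $n+1$ steps. Its outcome on $\{p\}\emptyset^n\{b\}^\omega$ then has distance $1$ from $\varphi$ and distance at least $n+1$ from $\psi$.

\subsubsection{Finite memory does not suffice}\label{sec:memory}
Let
\[
\varphi=\Box\neg a\lor\Box\neg b,\qquad
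\psi=(\Box\neg a\land\Diamond\Box o)\lor(\Box\neg b\land\Diamond\Box\neg o).
\]
The controller that outputs $o$ exactly when $a$ has so far occurred at most as often as $b$ achieves $\alpha(n)=n$. Suppose a finite-state controller achieves a gain $\alpha$. There are $n$ and $e\ge1$ such that it is in the same state after all the inputs $\{a\}^{n+je}$, $j\in\N$. Choose $n'>\alpha(n)$, and $j$ with $n+je>\alpha(n')$. On $\{a\}^n\{b\}^{n'}\emptyset^\omega$ the controller must eventually output $o$ forever. On $\{a\}^{n+je}\{b\}^{n'}\emptyset^\omega$ it must eventually output $\neg o$ forever. This is impossible.

\subsubsection{Knowing the bound changes the problem}\label{sec:uniform}
Suppose the controller must produce a finite block of letters, whose length is the cost $f$, and the environment then produces a block whose length is the cost $g$. For each $n$ some controller makes the implication $f\le n\Rightarrow g\le n$ true, by choosing $f=n+1$. No single controller bounds $g$ by a function of $f$.

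\subsection{Cost automata}\label{sec:automata}

The distance to a formula is one of many useful measures of violation. Others are the longest burst of faults and the longest response time. To treat them together we use hierarchical counters, as in the theory of regular cost functions.

\begin{definition}[Cost automaton]
A \emph{cost automaton} $\cC$ with $d\ge1$ counters is a nondeterministic finite automaton over $\Sigma$, with one initial state, whose transitions carry actions from $\{\varepsilon,\inc_1,\dots,\inc_d,\res_1,\dots,\res_{d-1}\}$. The counters start at $0$. The action $\varepsilon$ does nothing, $\inc_j$ increments counter $j$ and resets counters $1,\dots,j-1$, and $\res_j$ resets counters $1,\dots,j$. The \emph{cost} of a finite or infinite run is the supremum of the counter values along it. The automaton is of one of two kinds:
\begin{itemize}
\item in a \emph{transient} automaton, an infinite run is accepting if it visits a given set of states infinitely often and performs finitely many increments; and
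\item in a \emph{safety} automaton, every infinite run is accepting.
\end{itemize}
The \emph{value} $\sem\cC(\sigma)$ is the least cost of an accepting run on $\sigma$.
\end{definition}

Counter $d$ is never reset. This is no restriction, since it may be left unused. For $d=1$, transient automata are just B\"uchi automata with weights $0$ and $1$ that are summed along a run. Other nonnegative weights change the value by at most a constant factor.

\begin{definition}[Gain specification]
A \emph{gain specification} $\Phi$ is a formula built with $\land$ and $\lor$ from atoms $\cB\dom\cA$, where $\cA$ and $\cB$ are cost automata. We call $\cA$ an \emph{assumption automaton} and $\cB$ a \emph{guarantee automaton}. A word $\sigma$ satisfies this atom \emph{with gain $\alpha$} if $\sem\cB(\sigma)\le\alpha(\sem\cA(\sigma))$. A controller \emph{realizes $\Phi$ with gain $\alpha$} if all its outcomes satisfy $\Phi$ with gain $\alpha$.
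\end{definition}

\begin{problem}[Gain synthesis]\label{prob:gain}
Given $\Phi$, decide whether some controller realizes $\Phi$ with some gain, and construct both if so.
\end{problem}

Problem~\ref{prob:ltl} is a special case. View $\cN_\varphi$ as a transient automaton with one counter and only $\varepsilon$-actions, so that its value is $0$ on models of $\varphi$ and $\infty$ elsewhere. Obtain $\cH_\varphi$ from it as follows: whenever there is a transition from $p$ to $q$, add for every letter a transition from $p$ to $q$ with action $\inc_1$. Then $\sem{\cH_\varphi}(\sigma)=\dist(\sigma,\varphi)$. A controller is robust if and only if it realizes
\begin{equation}\label{eq:spec}
(\cH_\psi\dom\cH_\varphi)\land(\cN_\psi\dom\cN_\varphi)
\end{equation}
with some gain, because the second atom is exactly what allows us to set $\alpha(0)=0$.

From now on we fix a gain specification $\Phi$. By making copies, we assume that all occurrences of automata in $\Phi$ have disjoint sets of states. Let $m$ be the total number of states and $d$ the largest number of counters. The size of $\Phi$ includes $m$, $d$, $|\Sigma|$, and the number of transitions.

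\subsection{Scores}\label{sec:scores}

In the presence of resets, the cheapest run so far need not be the best one to extend. We therefore compare runs in another way. A \emph{score} for an automaton with $d$ counters is a tuple $(x_d,\dots,x_1)\in\N^d$ with $x_j\le x_d$ for all $j$. Its \emph{rank} is $x_d$. Scores are ordered lexicographically, and actions operate on them as follows:
\begin{itemize}
\item $\varepsilon$ does nothing;
\item $\res_j$ sets $x_1,\dots,x_j$ to $0$; and
\item $\inc_j$ yields the least strictly larger score with $x_1=\dots=x_{j-1}=0$.
\end{itemize}
Each of these maps is monotone, and it either preserves the rank or raises it by one. The score of a finite run is obtained by applying its actions to $(0,\dots,0)$. For $d=1$, score, rank, and cost coincide.

\begin{lemma}\label{lem:rank}
A finite run of cost $n$ and rank $\ell$ satisfies $\ell\le2n$ and $n<(\ell+1)^d$.
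\end{lemma}

\begin{proof}
At most $n$ increases of the rank are caused by $\inc_d$. Consider an increase from $v$ to $v+1$ caused by another action. When rank $v$ was entered, the digits $x_1,\dots,x_{d-1}$ were $0$. Afterwards some action $\inc_j$ with $j<d$ was applied while $x_j=v$. Until the first such action the digits were updated in the same way as the counters, so this action raises counter $j$ to at least $v+1$. Hence $v<n$. There are thus at most $n$ increases of this second kind, and $\ell\le 2n$.

If counter $j$ reaches $n$, then some factor of the run contains $n$ actions $\inc_j$ and no reset of counter $j$. On this factor the tuple $(x_d,\dots,x_j)$ never decreases, and it increases with each $\inc_j$. It has at most $(\ell+1)^d$ possible values.
\end{proof}

Given $\sigma$, let $Q_t$ be the set of states, of all the automata, that are reachable on the first $t$ letters. For $q\in Q_t$, let $\scr_t(q)$ be the least score of a run that reaches $q$ on these letters, and let $\rk_t(q)$ be its rank. By monotonicity, each $q\in Q_{t+1}$ has an incoming transition on $\sigma(t)$, from some $p\in Q_t$, whose action maps $\scr_t(p)$ to $\scr_{t+1}(q)$. We call such a transition \emph{optimal}.

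\begin{lemma}\label{lem:stable}
If $\sem\cC(\sigma)=n<\infty$, then there are an accepting run $q_0q_1\dots$ of $\cC$ and a number $v\le2n$ such that $\rk_t(q_t)=v$ for all large $t$.
\end{lemma}

\begin{proof}
Along an accepting run of cost $n$ we have $\rk_t(q_t)\le2n$ by Lemma~\ref{lem:rank}. If $\cC$ is transient, then $\rk_t(q_t)$ is nonincreasing after the last increment of this run, and we are done. If $\cC$ is a safety automaton, choose an optimal incoming transition for every state and time. The pairs $(t,q)$ with $q$ a state of $\cC$ and $\rk_t(q)\le2n$ then form an infinite, finitely branching tree. Along an infinite branch the rank is nondecreasing and bounded.
\end{proof}

\section{The Ladder Game}\label{sec:game}

We now define a finite game between Eve, who plays for the controller, and Adam, who plays for the environment. The reachable states of the automata sit on the levels of a ladder. A level stands for an order of magnitude of cost, but carries no number. Each player would like to keep his or her own states low, and must eventually move them up if their cost keeps growing. Adam maintains the ladder, and he must do so in a way that is compatible with the order of the natural numbers.

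\subsection{Moves and winning condition}

Let $k=3m+2$. A \emph{ladder} is a linearly ordered set of at most $k$ \emph{levels}. The \emph{place} of a level is its index in the ladder, counted from the bottom. The words ``below'' and ``above'' are always meant strictly.

At time $t$ there is a ladder $L_t$, and each state in $Q_t$, now called a \emph{token}, lies on one of its levels. Adam owns the states of the assumption automata and Eve those of the guarantee automata. The ladder $L_0$ has two levels, with all tokens on the bottom one. Round $t$ has three steps.
\begin{enumerate}
\item Adam chooses an input and then Eve chooses an output. This gives $\sigma(t)$.
\item For each $q\in Q_{t+1}$, its owner chooses a transition on $\sigma(t)$ from some $p\in Q_t$ to $q$, and puts $q$ on a level of $L_t$ that is not below the level of $p$. Adam does this first. The tokens of time $t$ are then removed.
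\item Adam deletes some unoccupied levels, but not the bottom one. He then inserts some new levels anywhere above the bottom, keeping the total at most $k$. This gives $L_{t+1}$.
\end{enumerate}

The chosen transitions associate with each token a finite run, its \emph{trace}. The cost, score, and rank of a token are those of its trace. An \emph{infinite trace} is a run all of whose prefixes are traces. It is \emph{divergent} if it increments some counter infinitely often and resets that counter only finitely often. By Lemma~\ref{lem:rank}, the rank along a divergent trace tends to infinity.

A level is \emph{permanent} if it is never deleted. There are at most $k$ permanent levels, and they are linearly ordered. We put a symbol $\infty$ above all of them. A \emph{thread} is a sequence of levels $(\lambda_t)_{t\ge s}$ with $\lambda_t,\lambda_{t+1}\in L_t$ for all $t\ge s$. It is \emph{rising} if $\lambda_t\le\lambda_{t+1}$ for all $t$, with strict inequality infinitely often. \emph{Falling} threads are defined symmetrically. A trace or thread \emph{stays below} a permanent level if it is below that level at all large times.

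\begin{definition}[Fouls]
Let $\mu$ be a permanent level.
\begin{itemize}
\item Eve \emph{fouls at $\mu$} if one of her divergent traces stays below $\mu$.
\item Adam \emph{fouls at $\mu$} if one of his divergent traces, or a rising thread, or a falling thread stays below $\mu$.
\item Adam \emph{fouls at $\infty$} if there is a falling thread, or if one of his divergent traces eventually remains on one level.
\end{itemize}
\end{definition}

For an automaton $\cC$, let $\lev(\cC)$ be the least permanent level $\mu$ for which there is an accepting run $q_0q_1\dots$ of $\cC$ on $\sigma$ such that the token $q_t$ lies on $\mu$ at all large times $t$. The run need not be a trace. If there is no such level, then $\lev(\cC)=\infty$.

\begin{definition}[Winning condition]
If a play has a foul, consider the least $\mu$, a permanent level or $\infty$, at which somebody fouls. Eve wins if Adam fouls at $\mu$, and Adam wins otherwise. If the play has no foul, then Eve wins exactly when $\Phi$ is true with each atom $\cB\dom\cA$ read as $\lev(\cB)\le\lev(\cA)$.
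\end{definition}

\begin{lemma}\label{lem:solve}
One of the players has a finite-state winning strategy in the ladder game. The winner and the strategy can be computed in time $2^{\mathrm{poly}(|\Phi|)}$.
\end{lemma}

\begin{proof}
Order the levels by age, breaking ties by their order in the ladder. A position of the game records the number of levels, their order by age, and the places of the tokens. Moves are described in terms of places. This gives a game graph of size $2^{\mathrm{poly}(|\Phi|)}$.

From some time on, the permanent levels are the oldest levels of the ladder. Hence there is an $i$-th oldest permanent level if and only if, from some time on, there are at least $i$ levels and none of the $i$ oldest is deleted. In that case its place can eventually be read off the position. The winner is determined by the following polynomially many properties:
\begin{itemize}
\item the $i$-th oldest permanent level exists;
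\item it exists and lies below the $j$-th oldest;
\item it exists and a given player fouls at it;
\item it exists and a given automaton has an accepting run whose tokens eventually lie on it; and
\item Adam fouls at $\infty$.
\end{itemize}
Each is recognized by a B\"uchi automaton with polynomially many states. This automaton guesses a time after which the required stabilization has occurred and, where needed, a run, a thread, or a trace together with a counter. Now apply~\ref{f:games}.
\end{proof}

\subsection{Numberings and honest play}

A \emph{numbering} of a play assigns a number $N(\mu)\in\N$ to each level, so that the bottom level has number $0$ and $N$ increases strictly along each ladder. A player is \emph{honest} for $N$ if, in every round $t$ and for each of his or her tokens $q\in Q_{t+1}$, the player chooses an optimal transition and puts $q$ on the highest level $\mu\in L_t$ with $N(\mu)\le\rk_{t+1}(q)$. These moves are legal because ranks do not decrease along optimal transitions. A token $q$ of an honest player has score $\scr_t(q)$ at time $t$.

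The next lemma relates $\lev(\cC)$ to the value of $\cC$.

\begin{lemma}\label{lem:levels}
In an infinite play with a numbering $N$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An honest player does not foul at any permanent level.
\item If $\cC$ belongs to an honest player and $\sem\cC(\sigma)=n<\infty$, then $\lev(\cC)$ is a permanent level with number at most $2n$.
\item If $\lev(\cC)=\mu\ne\infty$ and all tokens of $\cC$ that ever lie on $\mu$ have cost at most $b$, then $\sem\cC(\sigma)\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The numbering excludes falling threads, and also rising threads that stay below a level. The rank along a divergent trace tends to infinity, so an honest player eventually moves it to or above any given permanent level.

(b) Take the run and the number $v$ from Lemma~\ref{lem:stable}, and let $\lambda_t\in L_t$ be the level of $q_t$. For large $t$ we have $N(\lambda_t)\le v$, and $\lambda_{t+1}$ is the highest level of $L_t$ with number at most $v$. So $\lambda_t$ is eventually nondecreasing, with bounded number. It is therefore eventually equal to a permanent level with number at most $v$.

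(c) Let $q_0q_1\dots$ be a run witnessing $\lev(\cC)=\mu$. If $\cC$ is transient, choose a large $t$ after its last increment and replace the first $t$ steps by the trace of the token $q_t$. The result is accepting and has cost at most $b$. If $\cC$ is a safety automaton, there are arbitrarily long runs of cost at most $b$ on prefixes of $\sigma$, and K\"onig's lemma gives an infinite one.
\end{proof}

\subsection{Pumping}

Fix a finite-state winning strategy of one player. By its \emph{state} at time $t$ we mean its memory together with the position at the start of round $t$. Let $S$ be the number of these states.

Suppose that a play consistent with the strategy has the same state at times $s<t$. Repeating the moves of rounds $s,\dots,t-1$ forever gives the \emph{pumped play}. It is consistent with the strategy, and is therefore won by its owner. Call a place \emph{fixed} if it holds the same level in $L_s$ and $L_t$.

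The permanent levels of the pumped play are exactly the levels at fixed places. Indeed, the surviving levels induce a strictly increasing partial map $\theta$ from places in $L_s$ to places in $L_t$. If $\theta(p)\ne p$, then $p,\theta(p),\theta^2(p),\dots$ is strictly monotone and hence finite.

In a play with a numbering, the \emph{snapshot below $\mu$} at time $t$, for $\mu\in L_t$, consists of the state of the strategy, the list of numbers of the levels of $L_t$ below $\mu$, and the scores of the opponent's tokens below $\mu$.

\begin{lemma}[Pumping]\label{lem:pump}
Consider a play that has a numbering and is consistent with the strategy. Let $J$ be an interval of times during which a level $\mu$ exists and at most $Z$ different snapshots below $\mu$ occur. Consider a trace of the owner of the strategy which, during $J$,
\begin{itemize}
\item lies below $\mu$, if the owner is Eve; or
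\item lies on $\mu$, if the owner is Adam.
\end{itemize}
In the rounds in $J$, this trace does not increment any counter more than $mZ$ times without resetting it.
\end{lemma}

\begin{proof}
Otherwise there are times $s<t$ in $J$ with the same snapshot, at which the trace is in the same state, and between which it increments a counter without resetting it. Consider the pumped play. The level $\mu$ is at a fixed place, so it is permanent.

The numbers of the levels below $\mu$ can be repeated in every period, because their lists at $s$ and $t$ agree. Hence no rising or falling thread stays below $\mu$. A token below $\mu$ descends from a token below $\mu$. By induction, the opponent's tokens below $\mu$ thus have the same scores at the end of every period as at time $s$. Hence no divergent trace of the opponent stays below $\mu$. We conclude that the opponent does not foul at $\mu$ or below.

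The loop of the given trace, repeated forever, is a divergent trace of the owner. If the owner is Eve, she fouls at $\mu$. If the owner is Adam, he fouls at every permanent level above $\mu$ and at $\infty$. In both cases the owner loses the pumped play, which is a contradiction.
\end{proof}

If the levels below $\mu$ have numbers at most $n$ and the opponent's tokens below $\mu$ have ranks at most $n$, then we may take
\begin{equation}\label{eq:snapshots}
Z=S\,(n+2)^{k+dm}.
\end{equation}
We will use the polynomial
\[
\beta(n)=2mS\,(n+2)^{k+dm+1}.
\]

\section{Gain Synthesis}\label{sec:synthesis}

We show that $\Phi$ is realizable if and only if Eve wins the ladder game. In both directions, the winner's strategy is played against an honest opponent.

\subsection{From a strategy of Eve to a controller}\label{sec:controller}

Suppose Eve has a finite-state winning strategy. The controller runs this strategy on the actual inputs, and it simulates the other moves of Adam together with a numbering. The levels of $L_0$ get the numbers $0$ and $1$. In Step~2, Adam is honest. In Step~3 of round $t$, he acts as follows.
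\begin{itemize}
\item He keeps the bottom level, the occupied levels, and the immediate successors of occupied levels. He deletes the others.
\item He inserts, where they are missing, a level numbered $t+2$, and a level numbered $v+1$ for each number $v$ of a level that holds one of his tokens.
\end{itemize}
This leaves at most $3m+2$ levels. A transition raises the rank by at most one. By induction, therefore, the top level of $L_t$ has number $t+1$ and is unoccupied, and each token of Adam lies on the level whose number equals its rank.

Besides the state of the strategy, the controller stores only the numbers of the levels and the scores of Adam's tokens. It thus consists of a finite control and $O(dm)$ counters, which are compared, copied, incremented, and reset.

\begin{proposition}\label{prop:eve}
This controller realizes $\Phi$ with gain $\alpha(n)=\beta(2n)$.
\end{proposition}

\begin{proof}
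We first show that a token of Eve on a level with number at most $n$ has cost at most $\beta(n)$. Its trace visits at most $n+1$ levels. While the trace stays on a level $\lambda$, the successor of $\lambda$ is not deleted. Every inserted number is one more than a number of the previous ladder, so a level inserted between $\lambda$ and its successor has number $N(\lambda)+1$. The successor therefore changes at most once.

It follows that the rounds of the trace split into at most $2(n+1)$ intervals, on each of which its level $\lambda$ and the successor $\mu$ of $\lambda$ are constant. All numbers of levels and all ranks of Adam's tokens below $\mu$ are at most $n$. By Lemma~\ref{lem:pump} and~\eqref{eq:snapshots}, the cost of the token is at most $2(n+1)mZ\le\beta(n)$.

Now consider an outcome $\sigma$ and the simulated play. Adam does not foul at a permanent level, by Lemma~\ref{lem:levels}(a). Nor does he foul at $\infty$, because the numbering excludes falling threads and his tokens lie on the levels numbered by their ranks. Since Eve wins, the play has no foul, and $\Phi$ is true when read in terms of $\lev$.

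Suppose that $\lev(\cB)\le\lev(\cA)$ and $\sem\cA(\sigma)=n<\infty$. By Lemma~\ref{lem:levels}(b), the level $\lev(\cA)$ has number at most $2n$, and hence so has $\lev(\cB)$. By Lemma~\ref{lem:levels}(c), $\sem\cB(\sigma)\le\beta(2n)$. If $\sem\cA(\sigma)=\infty$, the atom holds trivially. So every atom that is true in terms of $\lev$ is satisfied by $\sigma$ with gain $\alpha$. Since $\Phi$ is positive, the same holds for $\Phi$.
\end{proof}

\subsection{Sparse numberings}\label{sec:sparse}

Suppose now that Adam has a finite-state winning strategy $\tau$. To defeat a given gain, he needs different levels to stand for very different costs. Let $h\colon\N\to\N$ satisfy $h(n)>n$ for all $n$. A numbering is \emph{$h$-sparse} if $N(\mu)\ge h(N(\lambda))$ whenever $\lambda$ is below $\mu$ in some ladder.

There is an apparent circularity. The number of a level must leave room for all levels that will later be inserted below it. But larger numbers allow an honest Eve to delay her tokens for longer, and while she delays, $\tau$ may insert more levels. The next lemma shows that this process converges.

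\begin{lemma}\label{lem:sparse}
One can assign a number to each level at the time it is created, depending only on the play so far, such that the following holds. If Adam follows $\tau$ and Eve is honest for these numbers, then they form an $h$-sparse numbering.
\end{lemma}

\begin{proof}
We construct the least possible numbers in Step~1 and prove them finite in Steps~2 to~4.

\smallskip
\noindent\emph{Step 1: the least fixed point.}
The finite plays that consist of complete rounds and are consistent with $\tau$ form a finitely branching tree. Each node $u$ has a ladder $L(u)$. Levels created at different nodes are regarded as different, so the nodes whose ladders contain a given level form a connected subtree.

Let $U$ be a finite prefix-closed set of nodes. A \emph{chain} in $U$ is a sequence of levels $\mu_0,\dots,\mu_j$ in which each is below the next in some $L(u)$ with $u\in U$. Chains have no repetitions: adding the nodes of $U$ one at a time, we can build a linear order on its levels that extends all its ladders. Let the \emph{height} $\hgt_U(\mu)$ be the largest $j$ such that some chain $\mu_0,\dots,\mu_j$ ends in $\mu$, and put
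\[
N_U(\mu)=h^{\hgt_U(\mu)}(0),
\]
where the exponent denotes iteration. Then $N_U$ is $h$-sparse, it is $0$ on the bottom level, and it does not decrease when $U$ grows.

Call round $t$ \emph{prompt} for $N$ if every token that Eve puts below a level $\mu\in L_t$ in this round has rank less than $N(\mu)$. A round in which Eve is honest is prompt, and a prompt round remains prompt when $N$ is increased. Let $U_0$ consist of the root. Obtain $U_{i+1}$ from $U_i$ by adding all children of nodes of $U_i$ whose last round is prompt for $N_{U_i}$. Each $U_i$ is finite, and all its rounds are prompt for $N_{U_i}$.

We claim that for each level $\mu^*$ occurring in $\bigcup_iU_i$, the height $\hgt_{U_i}(\mu^*)$ is bounded in $i$. Given this, the limit $N=\lim_iN_{U_i}$ is finite and $h$-sparse. Moreover, $\bigcup_iU_i$ is closed under rounds that are prompt for $N$. An honest Eve thus never leaves this set, and $N$ is the required assignment.

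\smallskip
\noindent\emph{Step 2: a homogeneous part of a long chain.}
Fix a node $z\in\bigcup_iU_i$ with $\mu^*\in L(z)$, and let $|z|$ be its depth. Suppose the claim fails. Then for any $D$ there is a set $U=U_i$ containing $z$ in which $\mu^*$ has height at least $D$. We specify $D$ below, independently of $U$. Take a longest chain $\mu_0,\mu_1,\dots,\mu^*$ ending in $\mu^*$. Then $\mu_j$ has height $j$.

Follow this chain by a \emph{walk} in $U$ that carries one level at a time, always belonging to the ladder of the current node. A step of the walk either moves to the parent or to a child and keeps the level, or stays at the node and replaces $\mu_j$ by $\mu_{j+1}$. The walk starts with $\mu_0$ and ends at $z$ with $\mu^*$. It exists because the nodes of $U$ containing a given level are connected.

Let $w_j$ be the node at which the walk first carries $\mu_j$. For $i<j$, let $y(i,j)$ be the deepest common ancestor of $w_i$ and $w_j$. On its way from $(w_i,\mu_i)$ to $(w_j,\mu_j)$ the walk visits $y(i,j)$. Fix one such visit, and let $\lambda(i,j)$ be the level carried there. Its height is between $i$ and $j$.

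The \emph{profile} of the segment from a node $u$ to a proper descendant $u'$ consists of
\begin{itemize}
\item the states of $\tau$ at $u$ and $u'$;
\item the set of places that hold the same level in $L(u)$ and $L(u')$; and
\item for each token $q$ of Eve at $u'$, the state $\pi(q)$ of its trace at $u$, and the set of counters that this trace increments and does not reset between $u$ and $u'$.
\end{itemize}
There are finitely many profiles. Color each quadruple $i<j<i'<j'$ in $\{0,\dots,D\}$ by
\begin{itemize}
\item whether $y(i,j)$ is a proper ancestor of, equal to, or a proper descendant of $y(j,i')$ (both are ancestors of $w_j$);
\item the place of $\lambda(i,j)$ in the ladder of $y(i,j)$; and
\item the profile of the segment between $y(i,j)$ and $y(i',j')$, if one of them is a proper ancestor of the other.
\end{itemize}
Let $\rho(x)=(h^x(0))^d+|z|+k+4$, and let $D$ be given by Lemma~\ref{lem:ramsey} for these colors and $F(x)=2\rho(x)+2$. We obtain homogeneous indices $j_1<\dots<j_{2r+2}$ with $r=\rho(j_2)$. For $1\le a\le r$, put
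\[
y_a=y(j_{2a-1},j_{2a}),\qquad\lambda_a=\lambda(j_{2a-1},j_{2a}).
\]
The heights of $\lambda_1,\dots,\lambda_r$ increase strictly, and $\lambda_1$ has height at most $j_2$. Each $\lambda_a$ has the same place $p$ in $L(y_a)$, so the nodes $y_a$ are distinct. By the first component of the color, they lie on one branch, in order of increasing or of decreasing depth. All segments between two of them have the same profile. In particular, $\tau$ has the same state at all $y_a$, the map $\pi$ satisfies $\pi\circ\pi=\pi$, and the place $p$ is not fixed.

\smallskip
\noindent\emph{Step 3: a foul of Adam.}
We begin with an observation. Let $u$ and $u'$ be two of the nodes $y_a$, with $u$ an ancestor of $u'$. Suppose a piece of the walk, read forwards or backwards, leads from $(u,\lambda)$ to $(u',\lambda')$, where $\lambda$ and $\lambda'$ are different levels at the same place. Then the play obtained by pumping the segment from $u$ to $u'$ has a thread that stays below every permanent level at a higher place. The thread is rising if $\lambda'$ has greater height than $\lambda$, and falling otherwise.

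To see this, take for each edge of the path from $u$ to $u'$ the level carried when the piece first crosses that edge. These crossings occur in the order of the edges. Together with $\lambda$ at the start and $\lambda'$ at the end, we get a sequence of levels with monotone heights in which consecutive members share a ladder. Within a ladder, the order by height is the order of the ladder. In the pumped play, the copy of $\lambda'$ in one period is the copy of $\lambda$ in the next. So the copies of the levels chosen for the edges form a monotone thread, and it is not eventually constant because $\lambda\ne\lambda'$. A level at a higher fixed place has greater height than both $\lambda$ and $\lambda'$, so the thread stays below it.

We now find a segment between two of the $y_a$ whose pumped play satisfies:
\begin{equation}\label{eq:foul}
\text{Adam fouls somewhere, and he fouls at every permanent level at a place above $p$.}
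\end{equation}

If the depths of $y_1,\dots,y_r$ decrease, pump the segment from $y_2$ to $y_1$. The observation, applied to the walk read backwards from $(y_2,\lambda_2)$ to $(y_1,\lambda_1)$, gives a falling thread. This is a foul at $\infty$, and~\eqref{eq:foul} holds.

Suppose the depths increase. After its visit to $(y_r,\lambda_r)$ the walk must still reach $z$. For $a\ge|z|+2$ the node $y_a$ is deeper than $z$. Hence the walk goes on to pass through $y_{r-1},y_{r-2},\dots,y_{|z|+2}$, in this order. Let $\nu_a$ be the level it carries at $y_a$ on this return. Its height is at least that of $\lambda_r$, so its place is above $p$. Since $r-|z|-2>k$, there are $a<b$ such that $\nu_a$ and $\nu_b$ have the same place.

Pump the segment from $y_a$ to $y_b$. The observation, applied to $\lambda_a$ and $\lambda_b$, gives a rising thread below every permanent level at a place above $p$. If $\nu_a=\nu_b$, then such a permanent level exists. Otherwise the observation, applied to the walk read backwards from $(y_a,\nu_a)$ to $(y_b,\nu_b)$, gives a falling thread and so a foul at $\infty$. In both cases~\eqref{eq:foul} holds.

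\smallskip
\noindent\emph{Step 4: a token of Eve that is not prompt.}
Adam wins the pumped play, so its least foul is committed by Eve alone. By~\eqref{eq:foul}, and since $p$ is not fixed, she fouls at a level with a fixed place $p_0<p$. Take a divergent trace of Eve that stays below this level, and let $q_0,q_1,\dots$ be its states at the boundaries of the periods. For all $i$,
\[
q_i=\pi(q_{i+1})=\pi(\pi(q_{i+2}))=\pi(q_{i+2})=q_{i+1}.
\]
So the trace repeats one loop, from a token $q$ below place $p_0$ to the same token. As the trace is divergent, this loop increments some counter and does not reset it.

These facts are recorded in the profile. They therefore hold, with the same $q$ and the same counter, for all the $r-1$ segments between consecutive nodes $y_a$ in $U$. Thus one level $\mu$ occupies place $p_0$ at all $y_a$, and at the deepest of these nodes the token $q$ lies below $\mu$ and has cost at least $r-1$.

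On the other hand, $\mu$ is below $\lambda_1$ in $L(y_1)$, so $N_U(\mu)\le h^{j_2}(0)$. The round leading to the deepest node is prompt for $N_U$, and $\mu$ exists at the start of that round. So the rank of $q$ is less than $h^{j_2}(0)$. By Lemma~\ref{lem:rank}, its cost is less than $(h^{j_2}(0))^d<r-1$. This contradiction proves the claim.
\end{proof}

\subsection{From a strategy of Adam to a counterexample}

\begin{proposition}\label{prop:adam}
If Adam wins the ladder game, then no controller realizes $\Phi$ with any gain.
\end{proposition}

\begin{proof}
Let $\tau$ be a finite-state winning strategy of Adam, and let $\beta$ be defined from its number of states. Given a controller $\kappa$ and a gain $\alpha$, apply Lemma~\ref{lem:sparse} with
\[
h(n)=n+1+2\alpha(\beta(n)).
\]
Let Adam follow $\tau$, and let Eve choose her outputs by $\kappa$ and be honest. We obtain a play with an $h$-sparse numbering $N$ whose word $\sigma$ is an outcome of $\kappa$. Eve does not foul, by Lemma~\ref{lem:levels}(a). Since Adam wins, the play has no foul, and $\Phi$ is false when read in terms of $\lev$.

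A token of Adam on a level with number at most $n$ has cost at most $\beta(n)$. Indeed, its trace visits at most $n+1$ levels. While it lies on such a level $\mu$, Eve's tokens below $\mu$ have rank less than $N(\mu)\le n$, since she is honest. So Lemma~\ref{lem:pump} applies with the bound~\eqref{eq:snapshots}.

Consider an atom $\cB\dom\cA$ with $\lev(\cA)<\lev(\cB)$, and let $n$ be the number of the permanent level $\lev(\cA)$. By Lemma~\ref{lem:levels}(c), $\sem\cA(\sigma)\le\beta(n)$. If $\sigma$ satisfied the atom with gain $\alpha$, then $\sem\cB(\sigma)\le\alpha(\beta(n))$. By Lemma~\ref{lem:levels}(b), $\lev(\cB)$ would be a permanent level with number at most $2\alpha(\beta(n))<h(n)$. This contradicts sparseness. So every atom that is false in terms of $\lev$ is violated by $\sigma$ with gain $\alpha$. Since $\Phi$ is positive, the same holds for $\Phi$.
\end{proof}

Lemma~\ref{lem:solve} and Propositions~\ref{prop:eve} and~\ref{prop:adam} together solve Problem~\ref{prob:gain}.

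\begin{theorem}\label{thm:main}
For a gain specification $\Phi$ with $m$ states and at most $d$ counters per automaton, the following are equivalent:
\begin{enumerate}
\item some controller realizes $\Phi$ with some gain;
\item Eve wins the ladder game; and
\item a controller with a finite control and $O(dm)$ counters realizes $\Phi$ with a polynomial gain of degree $O(dm)$.
\end{enumerate}
One can decide whether they hold, and if so compute the controller and the polynomial, in time $2^{\mathrm{poly}(|\Phi|)}$.
\end{theorem}

\section{Linear Gain and Applications}\label{sec:linear}

\subsection{Linear gain}

The polynomial in Theorem~\ref{thm:main} counts the ways in which the ranks of the assumption automata can go up and down. For the distance to a formula, the ranks can hardly go down.

\begin{definition}[Near monotonicity]
A cost automaton is \emph{nearly monotone} if it has one counter and there is $c\ge1$ such that, on every word,
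\[
\rk_t(q)\ge\rk_s(q)-c
\]
whenever $c\le s\le t$, $s\equiv t\pmod c$, and $q\in Q_s\cap Q_t$.
\end{definition}

If $c$ has this property, so do its positive multiples. Automata without increments are trivially nearly monotone.

\begin{lemma}\label{lem:monotone}
If $\cH_\varphi$ has $e$ states, then it is nearly monotone with some $c\le2^{e^2}$.
\end{lemma}

\begin{proof}
Let $E$ be the Boolean adjacency matrix of its transition graph, and choose $1\le c\le2^{e^2}$ with $E^c=E^{2c}$. Take a cheapest run reaching $q$ at time $t$, and let $p$ be its state at time $s-c$. There is a path from $p$ to $q$ whose length is a positive multiple of $c$, and hence there is one of length $c$. In $\cH_\varphi$ this path can read any word of length $c$ at cost at most $c$. So $\rk_s(q)\le\rk_t(q)+c$.
\end{proof}

\begin{proposition}\label{prop:linear}
If Eve wins the ladder game and all assumption automata of $\Phi$ are nearly monotone, then the controller of Section~\ref{sec:controller} realizes $\Phi$ with a gain of the form $\alpha(n)=\gamma_0(n+1)$.
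\end{proposition}

\begin{proof}
Let $c$ work for all the assumption automata. By the proof of Proposition~\ref{prop:eve}, it suffices to bound, linearly in $n+1$, the cost of a token of Eve on a level with number at most $n$.

For a state $q$ of Adam and a residue $j$ modulo $c$, let $M_{q,j}(t)$ be the maximum of $\min\{\rk_s(q),n\}$ over all $s$ with $c\le s\le t$, $s\equiv j\pmod c$, and $q\in Q_s$. Let it be $0$ if there is no such $s$. These functions of $t$ are nondecreasing, and together they change at most $mcn$ times. Take the at most $2(n+1)$ intervals from the proof of Proposition~\ref{prop:eve}, remove the first $n+c$ rounds, and cut the intervals at all these changes. This leaves at most $2(n+1)+mcn$ intervals.

On each such interval all $M_{q,j}$ are constant. By near monotonicity, every rank $v\le n$ that a token of Adam has during the interval lies between $M_{q,j}-c$ and $M_{q,j}$ for some $q$ and $j$. So at most $mc(c+1)$ such ranks occur. A level with number at most $n$ either exists at the start of the interval or is inserted with number $v+1$ for such a rank $v$, because the new top levels have numbers above $n$. These levels therefore use at most $K=k+mc(c+1)$ different numbers.

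The scores of Adam's tokens are the numbers of their levels. Hence at most $S(K+1)^k$ snapshots occur in the interval, a bound that does not depend on $n$. By Lemma~\ref{lem:pump}, the cost of the token is at most
\begin{equation}\label{eq:linear}
n+c+\bigl(2(n+1)+mcn\bigr)\,mS\,(K+1)^k,
\end{equation}
which is linear in $n+1$.
\end{proof}

We can now solve Problem~\ref{prob:ltl}.

\begin{theorem}\label{thm:ltl}
Deciding whether LTL formulas $\varphi$ and $\psi$ admit a robust controller is \textsc{2ExpTime}-complete. If they do, then one can compute in doubly exponential time a constant $\gamma\le2^{2^{O(|\varphi|+|\psi|)}}$ and a controller with a finite control and finitely many counters all of whose outcomes satisfy
\[
\dist(\sigma,\psi)\le\gamma\cdot\dist(\sigma,\varphi).
\]
\end{theorem}

\begin{proof}
By~\ref{f:ltl}, Specification~\eqref{eq:spec} has size $2^{O(|\varphi|+|\psi|)}$, so Theorem~\ref{thm:main} gives the upper bound and the controller. By Lemma~\ref{lem:monotone} and Proposition~\ref{prop:linear}, this controller has a gain $\gamma_0(n+1)$, and~\eqref{eq:linear} gives a doubly exponential $\gamma_0$. The second atom of~\eqref{eq:spec} covers the case $\dist(\sigma,\varphi)=0$, so $\gamma=2\gamma_0$ works.

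For the lower bound, a controller is robust for $(\mathit{true},\psi)$ exactly when all its outcomes satisfy $\psi$. Now use~\ref{f:hard}.
\end{proof}

\begin{remark}
Any B\"uchi automaton $\cN$ can be imposed as a further requirement, by adding the atom $\cN\dom\cN_{\mathit{true}}$ to~\eqref{eq:spec}. The words on which an rLTL formula has at least a given truth value are recognized by a B\"uchi automaton of exponential size~\cite{TN}. Thus one can demand a finite gain and an rLTL specification together, within the same complexity. This is useful because~\eqref{eq:gain} says nothing about words at infinite distance from $\varphi$, while rLTL does.
\end{remark}

\subsection{Other measures of violation}\label{sec:consequences}

\subsubsection{Finite words}
A cost automaton with final states defines a function on finite words, namely the least cost of a run ending in a final state. Every regular cost function, and in particular every function definable in cost monadic logic, is effectively equivalent to such a function, in the sense that each of the two is bounded by a gain applied to the other~\cite{Col}.

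Add a new input $\#$ and an accepting sink that loops on all letters with action $\varepsilon$. Let the final states move to the sink on input $\#$, again with action $\varepsilon$. The result is a transient automaton. Its value is $\infty$ if $\#$ never occurs, and otherwise it is the original value of the prefix before the first $\#$. Theorem~\ref{thm:main} now gives the following.

\begin{corollary}\label{cor:finite}
For regular cost functions $f$ and $g$ on $\Sigma^*$, it is decidable whether there are a controller and a gain $\alpha$ such that $g(u)\le\alpha(f(u))$ for every finite prefix $u$ of every outcome. If $f$ and $g$ are given by cost automata, this takes exponential time and $\alpha$ can be chosen to be a polynomial.
\end{corollary}

For example, remove from $\cH_\varphi$ the states that lie on no accepting run and make the others final. This computes the distance from a finite word to the prefixes of models of $\varphi$. The automaton with the sink is still nearly monotone, since the rank of the sink never changes. Doing the same for the other three automata in~\eqref{eq:spec}, we see that Theorem~\ref{thm:ltl} also holds when the inequality is required for all finite prefixes. This version bounds the rate of violations on executions with infinitely many faults.

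A second example concerns online problems described by weighted automata with nonnegative weights~\cite{AKL}. Let $f$ be the offline optimum, let the controller output transitions of the automaton, and let $g$ be the cost of the run so produced, or $\infty$ if it is not an accepting run. It is then decidable in exponential time whether some online algorithm, with arbitrary memory, has a cost bounded by a function of the optimum. If so, a polynomial bound can be achieved.

\begin{remark}
Corollary~\ref{cor:finite} cannot be improved to linear gains. Let the inputs be $\inc_1,\dots,\inc_d$, let $f$ be the cost of the input read as a sequence of actions, and let $g$ be its length. The longest word with $f\le n$ has length $(n+1)^d-1$. Nor can the gain be prescribed: for $\alpha(n)=n$ the problem is undecidable even with one counter and no outputs, by Krob's theorem~\cite{Krob}.
\end{remark}

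\subsubsection{Response times}
Prompt-LTL~\cite{KPV} has an operator $\Diamond_P$, used only positively. For a bound $n$, the formula $\Diamond_P\theta$ requires $\theta$ to hold within $n$ steps. A \emph{prompt safety formula} is built from literals by $\land$, $\lor$, next, release, and $\Diamond_P$. A typical example is $\Box(\neg\mathit{request}\lor\Diamond_P\,\mathit{grant})$.

\begin{corollary}\label{cor:prompt}
Let $\varphi$ and $\psi$ be positive Boolean combinations of LTL formulas and prompt safety formulas. It is \textsc{2ExpTime}-complete to decide whether there is one controller with the following property: for every $n$ there is $n'$ such that every outcome satisfying $\varphi$ with bound $n$ satisfies $\psi$ with bound $n'$.
\end{corollary}

\begin{proof}
Let $b_\theta(\sigma)$ be the least bound with which $\sigma$ satisfies $\theta$. The property says that $b_\psi\le\alpha\circ b_\varphi$ on all outcomes, for some gain $\alpha$. For an LTL formula $\theta$ we have $b_\theta=\sem{\cN_\theta}$.

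For a prompt safety formula $\theta$ we use the coloring technique of~\cite{KPV}. Take a new proposition $\mathit{tick}$, write $\mathcal W$ for weak until, and replace each subformula $\Diamond_P\eta$, from the inside out, by
\[
\neg\mathit{tick}\mathbin{\mathcal W}\bigl(\eta\lor\bigcirc(\neg\mathit{tick}\mathbin{\mathcal W}\eta)\bigr).
\]
This asks for $\eta$ no later than the second tick from now. By~\ref{f:ltl}, there is a safety cost automaton $\cC$ of exponential size that guesses the ticks, checks the new formula, and counts consecutive steps without a tick. Placing a tick every $n+1$ steps for $n=b_\theta(\sigma)$ shows that $\sem\cC\le b_\theta$. Conversely, in a run of cost $n$ the second tick is never more than $2n+1$ steps away, so $b_\theta\le2\sem\cC+1$. We may therefore replace $b_\theta$ by $\sem\cC$.

Conjunction and disjunction correspond to the maximum and minimum of bounds, and gains commute with both. So $b_\psi\le\alpha\circ b_\varphi$ unfolds into a gain specification with at most $|\varphi|\cdot|\psi|$ different atoms and of exponential size, and Theorem~\ref{thm:main} applies. Hardness follows from~\ref{f:hard}.
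\end{proof}

\section{Discussion}

The requirement that small violations of an assumption cause only small violations of a guarantee can be read literally, with the size of a violation defined by the LTL formulas alone. We showed that synthesis for this reading is decidable, that it has the same complexity as ordinary LTL synthesis, and that any achievable gain can be improved to a linear one. The price is that the controller may have to count, as the example in Section~\ref{sec:memory} shows.

Two questions are left open. First, our method yields a constant $\gamma$ but not the best one, and we do not know whether the infimum of the achievable constants is computable. Second, Theorem~\ref{thm:main} covers all regular cost functions on finite words, but on infinite words it covers only transient and safety automata. It does not treat automata that combine a B\"uchi condition with infinitely many increments and resets. These are needed for formulas such as $\Diamond\Box\Diamond_P\,p$, and thus for extending Corollary~\ref{cor:prompt} to all of Prompt-LTL.

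\end{document}
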